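\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\la{\lambda}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\one{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The range of validity of the expected Euler characteristic approximation for isotropic Gaussian fields in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth isotropic Gaussian field whose covariance is valid in every dimension, restricted to an arbitrary convex body $T\subset\R^N$. A concave mean, or a nonconstant standard deviation with convex reciprocal, is allowed. We give a criterion, uniform in $N$ and $T$, for the expected Euler characteristic of the excursion set to approximate the excursion probability at a given level. The criterion compares two functions on $[0,1]$: the concave conjugate of the variogram, and an integrated estimation error for the projection onto $T$. If the second stays below the first, the relative error is exponentially small. If it crosses above, the approximation is too large by an exponential factor. The first statement involves a local stability condition, which is automatic for polytopes with constant variance. In particular, for constant variance the approximation is accurate on every convex body above a constant multiple of $\E\max_TX+\sqrt{\log 2N}$. On high-dimensional cubes, by contrast, a test of nominal size $0.05$ can have true size $e^{-cN}$.
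\end{abstract}

\section{Introduction}

The tail of the maximum of a smooth Gaussian field determines $p$-values and simultaneous confidence bands in many problems, and it is almost never known exactly. The standard substitute is the expected Euler characteristic (EEC) of the excursion set $A_u=\{t\in T:X(t)\ge u\}$:
\begin{equation}\label{eq:heur}
\P\Big\{\max_{t\in T}X(t)\ge u\Big\}\approx\E\{\chi(A_u)\}.
\end{equation}
We refer to \cite{AT,AW} for this approximation and the related tube and Rice methods. Taylor, Takemura and Adler \cite{TTA} proved that for constant variance the error in \eqref{eq:heur} is exponentially smaller than either side. Nonconstant variances were treated by Cheng and Xiao \cite{CX}, by Kuriki, Takemura and Taylor \cite{KTT}, and, for general smooth fields on rectangles, by Cheng \cite{Cheng}, which is our starting point.

These theorems fix the field and the domain and let $u\to\infty$. They do not say how high $u$ has to be for a given domain, or whether \eqref{eq:heur} can be seriously wrong at a level where it returns a small $p$-value. Both questions become acute when the dimension is large. Explicit tail bounds in every dimension were recently obtained for the Kostlan--Shub--Smale field on the sphere \cite{ADD}.

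In this paper we answer the two questions for isotropic fields on general convex bodies. Theorem \ref{thm:valid} gives a condition under which the relative error in \eqref{eq:heur} is exponentially small, with constants independent of the dimension, the domain and the variance function. Theorem \ref{thm:fail} shows that the condition is sharp: when its main inequality is reversed at a single point, the EEC is exponentially too large.

The transition is the breaking of replica symmetry known from spin glasses, and the closest earlier work comes from that subject. Transitions in the upper tail of the ground state of spherical models were predicted in \cite{LFL}. Huang and Sellke \cite{HS} found the upper tail rate function for spherical 1RSB models without external field. For Ising models the rate function was found by Chen, Guionnet, Ko, Lacroix-A-Chez-Toine and Mourrat \cite{CGKLM}. Boursier \cite{Bou} identified the supersymmetric (signed) Kac--Rice exponent with the large deviation rate for the existence of TAP states. For isotropic fields on Euclidean space see \cite{FS,Kli}. These results concern exponential rates, and they rely on rotation invariance or on a product structure. Ours control the ratio of the two sides of \eqref{eq:heur}, and the domain need have no symmetry.

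We use Guerra's interpolation \cite{Gue}, and we take from \cite{HS} the idea of applying it around a point sampled from the Kac--Rice formula. The lack of symmetry is handled by dimension-free concentration estimates for a log-concave measure attached to the Wills functional. Related but different estimates appear in \cite{LMNPT,BPS}. A second ingredient is a sharp bound on the Kac--Rice determinant for arbitrary boundary curvatures.

Section \ref{sec:not} introduces the notation and the conditions, and Section \ref{sec:main} states the results. Section \ref{sec:out} outlines the argument and reduces it to three estimates, which are proved in Sections \ref{sec:conc}--\ref{sec:shell}. The proofs are completed in Section \ref{sec:proof}, and Section \ref{sec:ex} contains examples.

\section{Notations and assumptions}\label{sec:not}

Throughout, $X$ is a centered Gaussian field on $\R^N$ with
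\[
\E\{X(s)X(t)\}=\rho(|s-t|^2),\qquad \rho(r)=\int_{(0,\infty)}e^{-xr/2}\,\nu(dx),
\]
where $\nu$ is a probability measure with $\int x\,d\nu=1$ and $\int x^3d\nu<\infty$. By Schoenberg's theorem these are, up to scaling and the moment condition, all the isotropic correlations that are valid in every dimension and vanish at infinity. They include the Gaussian, rational quadratic and sufficiently smooth Mat\'ern kernels. The field is a.s.\ $C^2$. Put
\[
m=\int x^2d\nu\ge1,\qquad D=2(1-\rho),\qquad D^*(q)=\sup_{r\ge0}\{D(r)-qr\},\quad 0\le q\le1 .
\]
The variogram $D$ is concave, $D'$ is convex, $D'(0)=1$ and $D''(0)=-m/2$. The function $D^*$ decreases continuously from $2$ to $0$, and
\begin{equation}\label{eq:D}
D(r)\le\min(r,2),\qquad 1-\frac{mr}2\le D'(r)\le\frac2r,\qquad D^*(q)\ge\frac{(1-q)^2}m .
\end{equation}
The last inequality is an asymptotic equality as $q\uparrow1$. For the Gaussian kernel, $m=1$ and $D^*(q)=2(1-q+q\log q)$.

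Let $T\subset\R^N$ be a convex body and $V:T\to\R$ a continuous convex function, extended by $+\infty$. From now on
\[
Y=X-V,\qquad M=\max_TY,\qquad A_u=\{s\in T:Y(s)\ge u\}.
\]
This covers nonconstant variances. If $\sigma>0$ is continuous, $1/\sigma$ is convex and $\sigma_T=\max_T\sigma$, then for $z>0$
\begin{equation}\label{eq:var}
\{s\in T:\sigma(s)X(s)\ge z\}=A_u\quad\text{with}\quad u=z/\sigma_T,\quad V=z/\sigma-z/\sigma_T .
\end{equation}

Levels are indexed by a parameter $\la>0$. For $g\in\R^N$ let
\[
U(g)=\min_{s\in T}\big\{\tfrac12|g-\la s|^2+\la V(s)\big\},
\]
let $t=t(g)$ be the minimizer, and put $\tau=\la t$ and $p=g-\tau$. When $V=0$, $\tau$ is the projection of $g$ onto $\la T$. In general $U$ is convex, $\nabla U=p$, and $p$ and $\tau$ are $1$-Lipschitz. The Jacobian $\Pi=\nabla\tau$ exists a.e.\ and is symmetric, with eigenvalues $\Pi_i\in[0,1]$. The map $g\mapsto(t,p)$ is a bijection onto the graph of the subdifferential $\partial V$. Define
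\[
W(\la)=(2\pi)^{-N/2}\int e^{-U(g)}dg,\qquad \La(\la)=\frac{\la^2}2+\log W(\la),\qquad u_\la=\La'(\la).
\]
From now on $g$ is random, independent of $X$, with law $\mu\propto e^{-U}$. When $V=0$, Hadwiger's formula \cite{Had} identifies $W$ with the Wills polynomial $\sum_j\mathcal V_j(T)(\la/\sqrt{2\pi})^j$, where the $\mathcal V_j$ are the intrinsic volumes. Put
\[
J=\tr\Pi,\qquad R=\tr\Pi^2,\qquad h=J-\la V(t),\qquad Q(x)=\det(I+x\Pi^2)^{1/2},
\]
and define the \emph{effective dimension}
\[
d=d_\la=\sup_{x>0}\frac2x\log\E Q(x).
\]

For $0<q<1$ let $\ka=q/(1-q)$, and observe $b=g+\xi/\sqrt\ka$, where $\xi$ is an independent standard Gaussian vector. (As $q$ varies, this is a form of stochastic localization \cite{Eld}.) Put
\[
w=\tau-\E[\tau\,|\,b],\qquad v=\E[|w|^2\,|\,b],\qquad e(q)=\E|w|^2,\qquad
\Gamma(q)=\Gamma_\la(q)=\frac2{\la^2}\int_q^1e(q')\,dq'.
\]
Thus $e(q)$ is the minimal mean square error in estimating $\tau$ from $b$. The function $\Gamma$ does not involve the covariance of $X$.

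The conditional law $\mu_b$ of $g$ given $b$ has potential $U+\frac\ka2|\cdot-b|^2$, with gradient $\zeta=p+\ka(g-b)$. It is $\ka$-strongly log-concave. Hence \cite{BGL} it satisfies the Poincar\'e inequality with constant $1/\ka$, and $\mu_b(e^{y(F-\mu_bF)})\le e^{y^2/(2\ka)}$ for $1$-Lipschitz $F$. In particular
\begin{equation}\label{eq:poinc}
\ka v\le\E[R\,|\,b].
\end{equation}

Fix $\ep\in(0,1)$. The letters $c,C$ denote positive constants that depend only on $\nu$ and $\ep$, never on $N$, $T$, $V$ or $\la$. Our conditions are the following.
\begin{itemize}
\item[({\bf H}1)] $\Gamma_\la(q)\le(1-\ep)D^*(q)$ for all $q\in[0,1]$.
\item[({\bf H}2)] $m\,d_\la\le(1-\ep)\la^2$.
\end{itemize}
Condition ({\bf H}2) is a local stability condition of de Almeida--Thouless type. In the main cases it is just ({\bf H}1) near $q=1$, as part (iii) below shows.

\begin{proposition}\label{prop:basic}
\begin{itemize}
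\item[(i)] $\log W$ is concave and $C^1$, $u_\la=\la+\E h/\la$, and for $\theta>-1$
\begin{equation}\label{eq:W}
\E\big[\det(I+\theta\Pi)e^{-\theta\la V(t)}\big]=\frac{W((1+\theta)\la)}{W(\la)}\le e^{\theta\E h}.
\end{equation}
\item[(ii)] $\E R\le d\le N$. If $V=0$, then $d\le\E J\le\log W(\la)\le\la\,\E\max_{s\in T}\ip\xi s$.
\item[(iii)] Suppose that $T$ is a polytope and $V=0$, or that $T$ is a rectangle and $V(s)=\sum_iV_i(s_i)$. Then $d=\E R$, and $({\bf H}1)$ implies $({\bf H}2)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The function $\frac12|g-y|^2+\la V(y/\la)$ is jointly convex in $(g,y,\la)$. So $U$ is jointly convex in $(g,\la)$, and $\log W$ is concave by Pr\'ekopa's theorem. The bi-Lipschitz map $g\mapsto g+\theta\tau$ sends $g$ to the point having the same $(t,p)$ for the parameter $(1+\theta)\la$. Since $U=\frac12|p|^2+\la V(t)$, this change of variables gives the equality in \eqref{eq:W}. Differentiating it gives $\la W'/W=\E h$, and concavity gives the inequality.

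(ii) For the first claim let $x\downarrow0$, and use $Q(x)\le e^{xN/2}$. If $V=0$, then $(\E Q(x))^2\le\E\det(I+x\Pi)\le e^{x\E J}$ by \eqref{eq:W}. The other bounds follow from concavity, $W(0)=1$ and $W'(0)=\E\max_T\ip\xi s$.

(iii) In the first case $\Pi$ is a projection, so $R=J$ and (ii) applies. In the second, $\Pi$ is diagonal with independent entries, so $(\E Q(x))^2\le\prod_i(1+x\E\Pi_i^2)\le e^{x\E R}$. Thus $d=\E R$. Integration by parts gives $\mu_b(w\zeta^T)=\mu_b(\Pi)$ and $\mu_b(\zeta\zeta^T)\le(1+\ka)I$. By Cauchy--Schwarz, $(1+\ka)v\ge\|\mu_b(\Pi)\|_{HS}^2$. As $q\uparrow1$ we have $\mu_b(\Pi)\to\Pi$ in $L^2$, so $\liminf\Gamma(q)/(1-q)^2\ge\E R/\la^2$. Compare this with $D^*(q)\sim(1-q)^2/m$.
\end{proof}

\section{Main results}\label{sec:main}

Let $\beta_k$ denote the $k$-th Betti number, and let $u=u_\la$ unless another level is specified. If $d_\la\le(1-\ep)\la^2$ and $\la\ge C$, we show in Proposition \ref{prop:size} and Lemma \ref{lem:id} that
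\begin{equation}\label{eq:size}
c\le\la\,e^{\la u-\La(\la)}\,\E\{\chi(A_u)\}\le C,\qquad \La(\la)-\la u=\frac{\la^2}4\big(\Gamma(0)-D^*(0)\big).
\end{equation}
So ({\bf H}1) at $q=0$ says only that the EEC is exponentially small. The other values of $q$ decide whether this small number is the right one.

\begin{theorem}\label{thm:valid}
Assume $({\bf H}1)$, $({\bf H}2)$ and $\la^2\ge C\log(2N)$. Then
\[
\big|\P\{M\ge u\}-\E\{\chi(A_u)\}\big|\le\E\Big\{\sum_k\beta_k(A_u)-\one_{\{M\ge u\}}\Big\}\le e^{-c\la^2}\,\E\{\chi(A_u)\}.
\]
\end{theorem}

\begin{theorem}\label{thm:fail}
Assume that $\Gamma_\la(q)\ge D^*(q)+\ep$ for some $q\in[0,1]$, that $d_\la\le(1-\ep)\la^2$, and that $\la\ge C$. Then
\[
\P\{M\ge u\}\le e^{-c\la^2}\,\E\{\chi(A_u)\}.
\]
\end{theorem}

The first corollary gives simple levels above which the approximation can be trusted. Let $\mathcal N$ be the least number of unit balls that cover $T$.

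\begin{corollary}\label{cor:valid}
Suppose that $u$ is a level for which one of the following holds:
\begin{itemize}
\item[(a)] $V=0$ and $u\ge C\big(\E\max_TX+\sqrt{\log(2N)}\big)$;
\item[(b)] $\min_TV=0$, $u\ge C\sqrt N$ and $u^2\ge(2+\ep)\log\mathcal N$.
\end{itemize}
Then $\big|\P\{M\ge u\}/\E\{\chi(A_u)\}-1\big|\le e^{-cu^2}$.
\end{corollary}

The second shows that the constant in (a) cannot be taken close to $1$. On domains of bounded diameter, the approximation fails at the levels where it predicts a moderate probability.

\begin{corollary}\label{cor:fail}
Suppose that $\operatorname{diam}T\le1/\ep$, $d_\la\le(1-\ep)\la^2$ and $\la\ge C$. If $\E\{\chi(A_u)\}\ge e^{-c\la^2}$, then $\P\{M\ge u\}\le e^{-c\la^2}\E\{\chi(A_u)\}$.
\end{corollary}

We make no claim in the borderline case where $\Gamma$ nearly touches $D^*$, nor at the low levels where $d_\la\ge\la^2$. Outside the cases of Proposition \ref{prop:basic}(iii), we do not claim that ({\bf H}2) is necessary. The class of covariances is narrower than in \cite{TTA,Cheng}.

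\section{Outline of the proofs}\label{sec:out}

Call $s\in T$ \emph{critical} if $\nabla X(s)\in\partial V(s)$. For a rectangle and smooth $V$, these are the extended outward critical points of \cite{Cheng}. They correspond to the zeros of the Lipschitz map
\[
\Psi(g)=p(g)-\nabla X(t(g)).
\]
A zero is \emph{regular} if $\tau$ is differentiable there and $\nabla\Psi$ is invertible. Given $g$, write $r=|s-t|^2$ and define
\[
\hat X(s)=X(s)+\la\rho(r)+D'(r)\ip{p-\nabla X(t)}{s-t},\qquad \hat Y=\hat X-V,\qquad \cD=\det\Big(I-\frac1\la\nabla^2X(t)\Pi\Big).
\]

\begin{lemma}\label{lem:KR}
Almost surely all zeros of $\Psi$ are regular. For measurable $\Theta\ge0$,
\begin{equation}\label{eq:KR}
\E\sum_{g':\Psi(g')=0}\Theta(g',X)=e^{\La(\la)}\,\E\big[|\cD|\,e^{-\la\hat Y(t)}\,\Theta(g,\hat X)\big],
\end{equation}
and $\cD$ is the value of $\det\nabla\Psi(g)$ for the field $\hat X$.
\end{lemma}

\begin{proof}
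Fix $t_0$ and regress $X$ on $\nabla X(t_0)$. This gives $\nabla X(s)=\nabla X^0(s)+\Sigma(s)\nabla X(t_0)$, where $X^0$ is independent of $\nabla X(t_0)$ and $\Sigma(s)$ is invertible near $t_0$. For $t(g)$ near $t_0$, the equation $\Psi(g)=0$ says that the locally Lipschitz map $\Sigma(t)^{-1}(p-\nabla X^0(t))$ takes the value $\nabla X(t_0)$. Apply the area formula conditionally on $X^0$, and cover $T$ by finitely many such neighborhoods. The left side of \eqref{eq:KR} becomes
\[
\int\E\big[|\det\nabla\Psi(g)|\,\Theta(g,X)\,\big|\,\nabla X(t)=p\big](2\pi)^{-N/2}e^{-|p|^2/2}\,dg .
\]
Taking for $\Theta$ the indicator that $g$ is not regular proves the first claim.

Since $\Cov(X(s),\nabla X(t))=D'(r)(s-t)$, the conditioning adds $D'(r)\ip{p-\nabla X(t)}{s-t}$ to $X$. The Cameron--Martin shift by $\la\rho(r)$ then produces $\hat X$ and the factor $\exp(\la^2/2-\la\hat Y(t)-\la V(t))$. Finally $\nabla\Psi=I-\Pi-\nabla^2X(t)\Pi/\la$ and $\nabla^2\hat X(t)=\nabla^2X(t)-\la I$.
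\end{proof}

Regular zeros are isolated and the zero set is compact, so it is finite. By \eqref{eq:KR}, a given $u$ is a.s.\ not a critical value. Call a critical point $t\in A_u$ \emph{good} if it is a local maximum of $Y$ on $T$, and it is connected within $A_u$ to every $s\in T$ with $Y(s)\ge Y(t)$. Let $\mathcal B_u$ be the number of critical points in $A_u$ that are not good.

\begin{lemma}\label{lem:morse}
Almost surely,
\[
\chi(A_u)=\sum_{\Psi(g')=0,\ t(g')\in A_u}\operatorname{sgn}\det\nabla\Psi(g'),\qquad \sum_k\beta_k(A_u)-\one_{\{M\ge u\}}\le\mathcal B_u .
\]
If a regular critical point $t$ is not a local maximum, then for every small $r>0$ there is $s\in T$ with $|s-t|^2=r$ and $Y(s)>Y(t)$.
\end{lemma}

\begin{proof}
We pass to a $C^{1,1}$ function, in the spirit of \cite{Fu}. Take $L>\max_T\|\nabla^2X\|$ and let
\[
Y_L(x)=\max_{s\in T}\big\{Y(s)-\tfrac L2|x-s|^2\big\},\qquad x\in\R^N .
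\]
The maximizer $s_L(x)$ is unique and Lipschitz, and $\nabla Y_L=L(s_L(x)-x)$. The inclusion $A_u\subset\{Y_L\ge u\}$ has homotopy inverse $s_L$. In the larger set use the segment from $x$ to $s_L(x)$, and in $A_u$ use $s_{L'}$ with $L\le L'\le\infty$.

The map $g\mapsto x=t+\Psi(g)/L$ is a bi-Lipschitz bijection of $\R^N$, with $s_L(x)=t$ and $\nabla Y_L(x)=-\Psi(g)$. Its Jacobian matrix is $(I+B\Pi)/L$, where $B=(LI-\nabla^2X(t))/\la-I>-I$, so its determinant is positive. Hence $Y_L$ has the same critical points and values as $Y$. At a regular one, $\nabla Y_L$ has an invertible derivative. If this Hessian has $k$ positive eigenvalues, then $\operatorname{sgn}\det\nabla\Psi=(-1)^k$.

A cutoff replaces $Y_L$ by its quadratic Taylor polynomial near each critical point, without creating critical points or changing $\{Y_L\ge u\}$. Morse theory \cite{Mil} now gives the formula for $\chi$, and bounds $\sum_{k\ge1}\beta_k$ by the number of critical points in $A_u$ with $k\ge1$.

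If $k=0$, then $t$ is a local maximum of $Y_L\ge Y$. If $k\ge1$, then $Y(s_L(x))\ge Y_L(x)>Y(t)$ for $x\ne t$ on a short segment through $t$. Since $s_L$ is continuous, this proves the last claim, and such points are not good. Finally, the highest point of each component of $A_u$ is a local maximum. If it is good, the component contains every global maximizer. So all components but one contribute to $\mathcal B_u$.
\end{proof}

By \eqref{eq:KR} and \eqref{eq:size}, Theorem \ref{thm:valid} amounts to showing that, under the weight $|\cD|$, the point $t$ is good for $\hat Y$ except on a set of exponentially small mass. Section \ref{sec:det} shows that this weight acts essentially as a shift of one Gaussian coordinate. Section \ref{sec:shell} bounds $\hat Y$ on the sphere $|s-t|^2=r$ in terms of a random variable $F_q$, where $q=D'(r)$. Section \ref{sec:conc} shows that $F_q$ concentrates at $\la^2\Gamma(q)/4$. The same variable, through its lower tail, gives Theorem \ref{thm:fail}.

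\section{Estimation of the fluctuations under $\mu$}\label{sec:conc}

Let $f=\frac12|\cdot|^2-U$, so that $\nabla f=\tau$ and $f(g)=\ip g\tau-\frac12|\tau|^2-\la V(t)$. For $0\le q\le1$ put $f_q(x)=\log\E e^{f(x+\sqrt{1-q}\,\xi')}$, where $\xi'$ is standard Gaussian. Write $B_q=qb=qg+\sqrt{q(1-q)}\,\xi$, and define
\[
H_q=f_q(B_q)-\ip{B_q}\tau+\frac q2|\tau|^2+\la V(t),\qquad \tilde F_q=H_q-(1-q)J,\qquad F_q=\E[\tilde F_q\,|\,g].
\]
Then $F_1=0$ and $\tilde F_0=F_0=\log W-h$. For all $g',b,\tau\in\R^N$,
\begin{equation}\label{eq:sq}
\frac12|g'-\tau|^2-\frac{|g'-qb-(1-q)\tau|^2}{2(1-q)}=\frac q2|b-\tau|^2-\frac\ka2|g'-b|^2 .
\end{equation}
Taking $\tau=0$ shows that the law of $B_q+\sqrt{1-q}\,\xi'$ tilted by $e^f$ is $\mu_b$. It also shows that the law of $\sqrt q\,\xi$ tilted by $e^{f_q}/W$ is that of $B_q$. In particular $\nabla f_q(B_q)=\tau-w$.

\begin{lemma}\label{lem:id}
Let $\Delta_q=\ip w\zeta-J$ and $\Phi_q=\frac12|w|^2+\Delta_q$. Then
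\[
F_q=\int_q^1\E[\Phi_{q'}\,|\,g]\,dq',\qquad \E F_q=\frac{\la^2}4\Gamma(q).
\]
In particular the identity in \eqref{eq:size} holds.
\end{lemma}

\begin{proof}
Given $g$, realize $B_q$ as a Brownian bridge from $0$ to $g$. Its drift is $(g-B_q)/(1-q)=\tau+\zeta$, which has conditional mean $g$. Since $\partial_qf_q=-\frac12(\tr\nabla^2f_q+|\nabla f_q|^2)$, It\^o's formula gives
\[
\frac d{dq}\E[H_q|g]=\E\Big[-\tfrac12|\tau-w|^2-\ip w{\tau+\zeta}+\tfrac12|\tau|^2\,\Big|\,g\Big]=-\E\Big[\tfrac12|w|^2+\ip w\zeta\,\Big|\,g\Big].
\]
Integrate over $[q,1]$. Integration by parts under $\mu_b$ gives $\E\Delta_q=0$. Lastly $\La-\la u=\E F_0-\la^2/2$.
\end{proof}

Consider a family of random variables $Z$ and numbers $z$, indexed by $(N,T,V,\la)$ and possibly by $q$. We write $Z\preceq z$ if for every $\alpha>0$ there are $\theta>0$ and $C'$, common to the whole family, such that
\[
\E e^{\theta(Z-z)}\le C'e^{\alpha\theta\la^2}.
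\]
By Jensen's inequality $\theta$ may be decreased. The relation is preserved by sums, bounded nonnegative multiples, conditional expectations and averages over $q$. It implies that $\P\{Z>z+\alpha\la^2\}$ is exponentially small in $\la^2$ for each $\alpha>0$. Cauchy--Schwarz gives the following rule:
\begin{equation}\label{eq:rule}
\text{if }\E e^{\theta Z-\theta^2Z'}\le1\text{ for }0<\theta\le\tfrac12\text{ and }Z'\preceq C\la^2,\text{ then }Z\preceq0 .
\end{equation}

\begin{proposition}\label{prop:conc}
Assume $d\le\la^2$, and fix $q_0\in(0,1/2]$. Then:
\begin{itemize}
\item[(i)] $R\preceq d$, $\ka v\preceq d$ and $\ka|w|^2\preceq d$, uniformly in $q\in(0,1)$;
\item[(ii)] $\pm(F_q-\E F_q)/(1-q)\preceq0$ and $\E F_q-\tilde F_q\preceq0$, uniformly in $q\in\{0\}\cup[q_0,1)$;
\item[(iii)] $F_q\preceq\E F_0+q_0d/2$, uniformly in $q\le q_0$.
\end{itemize}
\end{proposition}

\begin{proof}
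(i) Since $(1+x)^{R/2}\le Q(x)$, we have $\E e^{\theta R}\le\exp\{(e^{2\theta}-1)d/2\}$. So $R\preceq d$, and $\ka v\preceq d$ by \eqref{eq:poinc}. Under $\mu_b$ the function $|w|$ is $1$-Lipschitz, with second moment $v$ and variance at most $1/\ka$. Therefore $Z=\sqrt\ka(|w|-\sqrt v)$ has Gaussian tails with absolute constants. For every $\delta>0$ we have $\ka|w|^2\le(1+\delta)\ka v+(1+1/\delta)Z^2$, and the last claim follows.

\emph{Step 1: $\pm(|w|^2-e(q))\preceq0$ for $q\ge q_0$.} The density of $b$ is proportional to $e^{-U_q(b)}$, where by the Gibbs variational principle
\[
U_q(b)=\min_z\Big\{\E\Big[U(b+z)+\frac\ka2|z|^2\Big]-\operatorname{Ent}(z)\Big\}.
\]
The minimum is over random vectors $z$, $\operatorname{Ent}$ is differential entropy, and the minimizer has $b+z\sim\mu_b$. Take $b_0,b_1$, and couple their minimizers $z_0,z_1$ optimally for the quadratic cost. By displacement convexity \cite{McC}, the entropy of $(z_0+z_1)/2$ is at least the average of the two entropies. Because $U$ is convex with $1$-Lipschitz gradient,
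\[
U\Big(\frac{x+y}2\Big)\le\frac{U(x)+U(y)}2-\frac18|p(x)-p(y)|^2 .
\]
With $p_i=p(b_i+z_i)$, we obtain
\begin{align*}
\frac{U_q(b_0)+U_q(b_1)}2-U_q\Big(\frac{b_0+b_1}2\Big)&\ge\frac18\E\big[\ka|z_0-z_1|^2+|p_0-p_1|^2\big]\\
&\ge\frac q8\E|(z_0-p_0)-(z_1-p_1)|^2\ge\frac q8\Big(\sqrt{v(b_0)}-\sqrt{v(b_1)}\Big)^2 .
\end{align*}
Here we used $1+1/\ka=1/q$ and $\tau(b_i+z_i)=b_i+z_i-p_i$. The Pr\'ekopa--Leindler inequality, applied as in \cite{Mau}, now gives
\[
\P\{\sqrt v\le x\}\,\P\{\sqrt v\ge x+y\}\le e^{-qy^2/4},\qquad y\ge0 .
\]
Together with the bound on $Z$, this shows that $|w|-\sqrt{e(q)}$ has Gaussian tails with constants depending only on $q_0$. Now use
\[
\big||w|^2-e(q)\big|\le\delta e(q)+(1+1/\delta)\big(|w|-\sqrt{e(q)}\big)^2
\]
and $e(q)\le d/\ka\le\la^2/q_0$.

\emph{Step 2: the divergence term.} For $|\theta|\le1/2$ change variables $g\mapsto g+\theta w$ under $\mu_b$. The potential of $\mu_b$ has a $(1+\ka)$-Lipschitz gradient, and $\det(I+\theta\Pi)\ge e^{\theta J-\theta^2R}$. Hence
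\begin{equation}\label{eq:div}
\E\exp\Big\{-\theta\Delta_q-\theta^2R-\frac{\theta^2(1+\ka)}2|w|^2\Big\}\le1 .
\end{equation}
As $1+\ka=\ka/q$, part (i) and \eqref{eq:rule} give $\pm\Delta_q\preceq0$ for $q\ge q_0$. With Step 1 and Lemma \ref{lem:id}, this proves the first claim of (ii) for $q\ge q_0$.

\emph{Step 3: the rest of (ii).} By \eqref{eq:W},
\begin{equation}\label{eq:h}
\E\exp\{\theta(h-\E h)-\theta^2R\}\le1,\qquad|\theta|\le1/2 .
\end{equation}
So \eqref{eq:rule} gives (ii) at $q=0$. For $q>0$, the gradient of $H_q$ in $\xi$ is $-\sqrt{q(1-q)}\,w$. The Maurey--Pisier inequality $\E e^{G-\E G}\le\E e^{\pi^2|\nabla G|^2/8}$ for functions of a standard Gaussian vector \cite{Pis} gives $\E e^{\theta(F_q-\tilde F_q)}\le\E e^{2\theta^2\ka|w|^2}$. Thus $F_q-\tilde F_q\preceq0$ by (i).

(iii) For $q\le1/2$, \eqref{eq:div} with $\theta=1/2$ gives $\E e^{-\Phi_q/2-R/4}\le1$. Hence $-\Phi_q\preceq d/2$. Apply this to $F_q=F_0-\int_0^q\E[\Phi_{q'}|g]\,dq'$.
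\end{proof}

\section{Estimation of the determinant}\label{sec:det}

Given $g$, we may enlarge the probability space so that it carries a standard normal $\gamma$, jointly Gaussian with $X$, with
\[
\Cov(X(s),\gamma)=D'(|s-t|^2)/\sqrt m .
\]
Indeed, the required joint covariance is the $\nu$-mixture of the covariances of $(X_x,\,xX_x(t)/\sqrt m)$, where $X_x$ has covariance $e^{-x|s-s'|^2/2}$. We have $\E X_{ij}X_{kl}=m(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$ and $\Cov(X,\nabla^2X)=-I$ at any point. Comparing covariances gives
\[
\nabla^2X(t)=-\sqrt m(\gamma I+\mathsf G),\qquad X(t)=\gamma/\sqrt m+\gamma'.
\]
Here $\gamma,\gamma',\mathsf G$ and $\nabla X(t)$ are independent, and $\mathsf G$ is a GOE matrix with variance $1$ off the diagonal and $2$ on it. With $a=\sqrt m/\la$ we have $\cD=\det(I+a(\gamma I+\mathsf G)\Pi)$.

By orthogonal invariance we may take $\Pi$ diagonal. Expand $\cD$ over permutations, and write $\mathsf G_{ij}^2=(\mathsf G_{ij}^2-1)+1$ in each $2$-cycle. Group the terms by the set $S$ of indices that occur in centered random factors. With $z$ standard normal, this gives
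\begin{equation}\label{eq:chaos}
\cD=\sum_{S\subset\{1,\dots,N\}}\Omega_S\prod_{j\in S}(a\Pi_j)\ \E_z\prod_{j\notin S}\big(1+a(\gamma+iz)\Pi_j\big).
\end{equation}
Here $\Omega_S$ is the determinant of the submatrix $\mathsf G_S$ with each $\mathsf G_{ij}^2$ replaced by $\mathsf G_{ij}^2-1$. Terms with different unoriented cycles are orthogonal, and each cycle contributes a factor $2$. So the $\Omega_S$ are orthogonal, and
\[
\E\Omega_S^2=\sum_{\pi\in\operatorname{Sym}(S)}2^{\#\text{cycles}(\pi)}=(|S|+1)! .
\]

\begin{proposition}\label{prop:size}
If $d\le(1-\ep)\la^2$ and $\la\ge C$, then the inequalities in \eqref{eq:size} hold.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:KR} and \ref{lem:morse},
\[
\E\{\chi(A_u)\}=e^{\La-\la u}\int_0^\infty e^{-\la x}\varrho(x)\,dx,
\]
where $\varrho$ is the density of $\hat Y(t)-u$ under the signed weight $\cD$. Only $S=\emptyset$ in \eqref{eq:chaos} contributes to the mean over $\mathsf G$. The factor $e^{iyX(t)}$ shifts $\gamma$ by $iy/\sqrt m$, and $\E(\gamma+iz)^k=0$ for $k\ge1$. So the Fourier transform of $\varrho$ is
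\[
\hat\varrho(y)=e^{-y^2/2}\,\E\Big[\det(I+iy\Pi/\la)\,e^{-iyJ/\la}\,e^{iy(h-\E h)/\la}\Big].
\]
Thus $|\hat\varrho(y)|\le e^{-y^2/2}\E Q(y^2/\la^2)\le e^{-\ep y^2/2}$, and $\varrho$ and $\varrho'$ are bounded by $C$. It remains to show that $\varrho(0)\ge c$.

The event $\mathcal E=\{R\le(1-\ep/2)\la^2\}$ has probability at least $1-Ce^{-c\la^2}$. For $x\le1$ we have $Q(x)^2\le Q(3x)$, so for fixed $y$ the complement of $\mathcal E$ contributes $o(1)$ to $\hat\varrho(y)$ as $\la\to\infty$. On $\mathcal E$,
\[
\det(I+iy\Pi/\la)e^{-iyJ/\la}=\exp\{y^2R/(2\la^2)+O(|y|^3/\la)\}\qquad(|y|\le\la/2).
\]
Put $\varsigma^2=1-R/\la^2$, which lies in $[\ep/2,1]$ on $\mathcal E$, and let $\phi$ be the standard normal density. Dominated convergence gives, uniformly in $N,T,V$,
\[
\varrho(0)=\E\Big[\one_{\mathcal E}\,\frac1\varsigma\,\phi\Big(\frac{h-\E h}{\la\varsigma}\Big)\Big]+o(1).
\]
By \eqref{eq:h} with $\theta=\pm1/\la$, we have $\E[\one_{\mathcal E}e^{|h-\E h|/\la}]\le2e$. Hence $\varrho(0)\ge c$.
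\end{proof}

\begin{proposition}\label{prop:det}
Assume $({\bf H}2)$ and $\la\ge C$.
\begin{itemize}
\item[(i)] $\E[|\cD|;\,u\le\hat Y(t)\le u+\delta]\le C\delta$ for every $\delta>0$.
\item[(ii)] Let $\alpha>0$, and let $\mathcal E$ be an event. Suppose that $\P(\mathcal E\,|\,g,\gamma)\le\delta$ whenever $|\gamma-aJ|\le\alpha\la$ and $g$ lies outside a set of $\mu$-measure at most $\delta$. Then $\E[|\cD|;\mathcal E]\le C(\delta+e^{-\la^2})^c$, with constants depending also on $\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $|\theta|\le\ep/(4a)$. For a polynomial $P$, shifting the contour in $z$ gives
\[
\E_zP(\gamma+iz)=e^{(\gamma-\theta)^2/2}\,\E_z\big[e^{-iz(\gamma-\theta)}P(\theta+iz)\big].
\]
Also $(k+1)!=\E\omega^k$ for $\omega$ with density $\omega e^{-\omega}$ on $(0,\infty)$. By \eqref{eq:chaos} and Minkowski's inequality,
\[
\E[\cD^2|g,\gamma]^{1/2}\le e^{(\gamma-\theta)^2/2}\,\E_z\Big(\E_\omega\prod_j\big[(1+a\theta\Pi_j)^2+a^2(z^2+\omega)\Pi_j^2\big]\Big)^{1/2}.
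\]
Put $\tilde a=a/(1-\ep/4)$. The product is at most $e^{2a\theta J}Q(\tilde a^2(z^2+\omega))^2$, and ({\bf H}2) gives $\tilde a^2d\le1-\ep/2$. Let
\[
K(g)=\sum_{j\ge0}e^{-(1-\ep/4)j/2}Q(\tilde a^2j).
\]
Since $Q$ is increasing, $Q(\tilde a^2x)\le2Ke^{(1-\ep/4)x/2}$ for all $x\ge0$. Integrating over $z$ and $\omega$, we get
\[
\phi(\gamma)\,\E[\cD^2|g,\gamma]^{1/2}\le CK(g)\,e^{-\theta(\gamma-aJ)+\theta^2/2}.
\]
Optimizing over $\theta$ yields
\begin{equation}\label{eq:weight}
\phi(\gamma)\,\E[\cD^2|g,\gamma]^{1/2}\le CK(g)\exp\big\{-\tfrac12\min\big(|\gamma-aJ|^2,\ c\la|\gamma-aJ|\big)\big\}.
\end{equation}

The $j$-th term of $K$ has mean at most $e^{-\ep j/8}$, so $\E K\le C$. For $j\le\tilde a^{-2}$ its $L^2$ norm is at most $e^{3j/4}$, because $Q(x)^2\le Q(3x)$ for $x\le1$. So for a set $E$ with $\mu(E)\le\delta\le1$ and any $j_0\le\tilde a^{-2}$,
\[
\E[K\one_E]\le C\big(\delta^{1/2}e^{j_0}+e^{-\ep j_0/8}\big).
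\]
Choosing $j_0$ to be a small multiple of $\log(2/(\delta+e^{-\la^2}))$ gives $\E[K\one_E]\le C(\delta+e^{-\la^2})^c$.

Part (ii) now follows from \eqref{eq:weight} and Cauchy--Schwarz conditionally on $(g,\gamma)$. For (i), condition on $(g,\gamma')$. The event then confines $\gamma$ to an interval of length $\sqrt m\,\delta$, and \eqref{eq:weight} applies.
\end{proof}

\section{Estimation of competing maxima}\label{sec:shell}

Write $\cL_\la Z=\la^{-1}\log\E e^{\la Z}$ and $\cL_0=\E$. A superscript indicates the variable that is integrated out. The next lemma is a form of Guerra's one-step bound \cite{Gue}. The subtraction of variances is as in Vitale's representation of the Wills functional \cite{Vit}.

\begin{lemma}\label{lem:guerra}
Let $0\le q'\le q<1$ and $0\le\la_0<\la_1$. Let $Z$ be a continuous centered Gaussian field on a compact set $E\subset\R^N$ with $\E(Z(s)-Z(s'))^2\le D(|s-s'|^2)-q'|s-s'|^2$, and let $\psi$ be continuous. Then
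\begin{multline*}
\cL_{\la_0}\max_E\Big[Z-\frac{\la_0}2\Var Z+\psi\Big]\le\frac{\la_1-\la_0}4D^*(q)\\
+\cL^\xi_{\la_0}\cL^{\xi'}_{\la_1}\max_{s\in E}\Big[\ip{\sqrt{q-q'}\,\xi+\sqrt{1-q}\,\xi'}s-\frac{\la_0(q-q')+\la_1(1-q)}2|s|^2+\psi(s)\Big].
\end{multline*}
\end{lemma}

\begin{proof}
We may take $E$ finite. For $\theta\in[0,1]$ let $Z^0=\sqrt{1-\theta}\,Z+\sqrt{\theta(q-q')}\ip\xi\cdot$ and $Z^1=\sqrt{\theta(1-q)}\ip{\xi'}\cdot$. For $\beta>\la_1$ put
\[
\Xi(\theta)=\cL^{Z^0}_{\la_0}\cL^{Z^1}_{\la_1}\frac1\beta\log\sum_{s\in E}\exp\beta\Big(\psi(s)+\sum_{i=0,1}\Big[Z^i(s)-\frac{\la_i}2\Var Z^i(s)\Big]\Big).
\]
Let $\pi$ be the Gibbs weights of this sum, and let $\bar\pi$ be their mean over $Z^1$ under the inner exponential tilt. Let $\tilde\E$ denote expectation under both tilts, and let $k^i(s,s')$ be the $\theta$-derivative of $\E(Z^i(s)-Z^i(s'))^2$. Gaussian integration by parts gives
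\[
\Xi'(\theta)=\frac14\tilde\E\sum_{s,s'}\Big[(\beta-\la_1)\pi_s\pi_{s'}(k^0+k^1)(s,s')+(\la_1-\la_0)\bar\pi_s\bar\pi_{s'}k^0(s,s')\Big].
\]
With $x=|s-s'|^2$ we have $k^0+k^1\ge x-D(x)\ge0$ and $k^0\ge qx-D(x)\ge-D^*(q)$. Integrate over $\theta$ and let $\beta\to\infty$.
\end{proof}

Given $g$, let $Z(s)$ be the residual of $X(s)-X(t)$ after regression on $(\nabla X(t),\gamma)$. With $r=|s-t|^2$ and $q=D'(r)$,
\begin{equation}\label{eq:dec}
\hat X(s)-\hat X(t)=Z(s)-\frac\la2D(r)-\frac{(1-q)\gamma}{\sqrt m}+q\ip p{s-t}.
\end{equation}
By \eqref{eq:D}, $\Var Z(s)\le D(r)-q^2r\le\min(2,mr^2)$. Define
\[
S(r)=\max\{\hat Y(s)-\hat Y(t):s\in T,\ |s-t|^2=r\},\qquad\max\emptyset=-\infty .
\]

\begin{lemma}\label{lem:shell}
Let $r>0$, $q=D'(r)$ and $\ell_q^2=\E[|w|^2+v\,|\,g]$. Then
\[
\la\,\E[S(r)\,|\,g,\gamma]\le F_q-\frac{\la^2}4D^*(q)+(1-q)\Big(J-\frac\gamma a\Big)-\frac q2\big(\la\sqrt r-\ell_q\big)_+^2 .
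\]
\end{lemma}

\begin{proof}
On the sphere $|s-t|^2=r$ the regression on $\gamma$ is constant, so $\E(Z(s)-Z(s'))^2=D(|s-s'|^2)-q^2|s-s'|^2$. Apply Lemma \ref{lem:guerra} with origin $t$, $q'=q^2$, $\la_0=0$ and $\la_1=\la$. Put
\[
g'=\tau+qp+\sqrt{q(1-q)}\,\xi+\sqrt{1-q}\,\xi'=qb+(1-q)\tau+\sqrt{1-q}\,\xi' .
\]
Since $D(r)-qr=D^*(q)$, \eqref{eq:dec} gives
\[
\la\E[S(r)|g,\gamma]\le-\frac{\la^2}4D^*(q)-\frac{(1-q)\gamma}a+\E_\xi\log\E_{\xi'}e^{G},
\]
where, with the maximum over the same set as in $S(r)$,
\[
G=\tfrac12|g'-\tau|^2+\la V(t)+\max_s\big\{-\tfrac12|g'-\la s|^2-\la V(s)\big\}.
\]
Let $\tau'=\tau(g')$. By strong convexity, the expression in braces is at most $-U(g')-\frac12|\la s-\tau'|^2$. Moreover $|\la s-\tau'|\ge(\la\sqrt r-|\tau'-\tau|)_+$. So \eqref{eq:sq} gives
\[
\E_{\xi'}e^G\le e^{H_q}\int\exp\big\{-\tfrac12(\la\sqrt r-|\tau'-\tau|)_+^2\big\}\,\mu_b(dg').
\]
For $y\ge0$ we have $-\frac12x_+^2\le-yx+y^2/2$. The function $|\tau'-\tau|$ is $1$-Lipschitz in $g'$, and its $\mu_b$-mean is at most $l=(|w|^2+v)^{1/2}$. Therefore the logarithm of the integral is at most
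\[
\inf_{y\ge0}\Big\{-y(\la\sqrt r-l)+\frac{y^2}2\Big(1+\frac1\ka\Big)\Big\}=-\frac q2(\la\sqrt r-l)_+^2 .
\]
Average over $\xi$ and use Jensen's inequality.
\end{proof}

\begin{proposition}\label{prop:shell}
Assume $({\bf H}1)$, $({\bf H}2)$ and $\la\ge C$. For every $r>0$,
\[
\E\big[|\cD|;\ S(r)\ge-\min(r,1)\big]\le Ce^{-c\la^2}.
\]
\end{proposition}

\begin{proof}
Let $q=D'(r)$, and let $\alpha>0$ be a small constant. Assume $|\gamma-aJ|\le\alpha\la$, so that $J-\gamma/a\le\alpha\la^2$. We claim that, for $g$ outside a set of measure $Ce^{-c\la^2}$,
\begin{equation}\label{eq:claim}
\E[S(r)\,|\,g,\gamma]\le-c\la\min(r,1).
\end{equation}
Since $\Var Z\le\min(2,mr^2)$, the Borell--TIS inequality and Proposition \ref{prop:det}(ii) then finish the proof.

Let $r\le r_1=\ep/(2m)$, so that $q\ge1-\ep/4$. By Proposition \ref{prop:conc}, ({\bf H}1) and ({\bf H}2), outside such a set
\[
F_q\le\frac{\la^2}4D^*(q)+\alpha(1-q)\la^2,\qquad\ka\ell_q^2\le\frac{2(1-3\ep/4)\la^2}m .
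\]
Since $1/\ka\le mr/(2q)$, we get $\ell_q^2\le(1-\ep/2)\la^2r$. Lemma \ref{lem:shell} gives $\la\E[S(r)|g,\gamma]\le(\alpha m-\ep^2/64)\la^2r$, which proves \eqref{eq:claim} for small $\alpha$.

Now let $r>r_1$. Choose $q_0\le1/2$ so small that $2(1-\ep+q_0)\le(1-\ep/2)D^*(q_0)$. Use Proposition \ref{prop:conc}(ii) for $q\ge q_0$ and (iii) for $q<q_0$. In both cases ({\bf H}1) gives
\[
F_q\preceq(1-\ep/2)\frac{\la^2}4D^*(q).
\]
Since $D^*(q)\ge D^*(D'(r_1))>0$, Lemma \ref{lem:shell} again gives \eqref{eq:claim}.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:valid}]
The first inequality is clear from the definition of $\chi$. By Lemmas \ref{lem:KR} and \ref{lem:morse} and by \eqref{eq:size}, it suffices to show that
\begin{equation}\label{eq:goal}
\E\big[|\cD|;\ \hat Y(t)\ge u,\ t\text{ is not good for }\hat Y\big]\le Ce^{-c\la^2}.
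\end{equation}
Let $n=\lceil e^{\eta\la^2}\rceil$, with a small constant $\eta>0$ chosen below. By the assumption on $\la$ we may suppose $n\ge\max(N,\la)$. Put $r_j=n^2(1-n^{-5})^{2j}$ for $0\le j\le n^6$, and consider five events:
\begin{itemize}
\item[(a)] $t$ is not a local maximum of $\hat Y$;
\item[(b)] $S(r_j)\ge-\min(r_j,1)$ for some $j$;
\item[(c)] $u\le\hat Y(t)\le u+1/n$;
\item[(d)] $\|\nabla^2\hat X(s)\|>n^3$ for some $s$ with $|s-t|\le n$;
\item[(e)] $\hat Y(s)\ge\hat Y(t)$ for some $s\in T$ with $|s-t|\ge n$.
\end{itemize}

Suppose that $\hat Y(t)\ge u$ and that none of them occurs. Let $s\in T$ satisfy $\hat Y(s)\ge\hat Y(t)$, and put $r=|s-t|^2<n^2$. As $V$ is convex,
\[
\hat Y(t+\theta(s-t))-\hat Y(t)\ge-\tfrac12\theta(1-\theta)n^3r,\qquad0\le\theta\le1 .
\]
If $r\ge n^{-4}$, there is $\theta\in[1-n^{-5},1]$ with $\theta^2r=r_j$ for some $j$. Then $S(r_j)\ge-n^{-2}r_j$, so (b) occurs, a contradiction. Hence $r<n^{-4}$, and $\hat Y\ge\hat Y(t)-1/n\ge u$ on the segment from $t$ to $s$. So $t$ is good.

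It remains to bound the $|\cD|$-mass of each event. On (a) we have $S(r)>0$ for all small $r$, by Lemma \ref{lem:morse}. So its mass is at most $Ce^{-c\la^2}$, by Fatou's lemma and Proposition \ref{prop:shell}. The mass of (b) is at most $Cn^6e^{-c\la^2}$, and we choose $\eta$ so small that this is exponentially small. The mass of (c) is at most $C/n$ by Proposition \ref{prop:det}(i).

For (d) and (e) we use Proposition \ref{prop:det}(ii). Since $\E|p|^2=\E\tr\nabla^2U\le N$, we may assume $|p|\le n$, as well as $|\gamma-aJ|\le\alpha\la$. The last three terms of \eqref{eq:dec} then have Hessians bounded by $Cn$. For unit vectors $y$, the increments of $\ip{\nabla^2X(s)y}y$ have variance at most $C(|s-s'|^2+|y-y'|^2)$. By the inequalities of Jensen and Sudakov--Fernique,
\[
\E\max_{|s-t|\le n}\|\nabla^2Z(s)\|\le\E\max_{|s-t|\le n}\|\nabla^2X(s)\|\le Cn\sqrt N .
\]
So (d) has conditional probability at most $C/n$.

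For (e), Lemma \ref{lem:guerra} with $q=q'=\la_0=0$ and $\la_1=\la$ gives
\[
\la\,\E\Big[\max_T\{Z-V+V(t)\}\,\Big|\,g,\gamma\Big]\le\frac{\la^2}2+\log W+\la V(t)=\frac{\la^2}2+F_0+J .
\]
For $r\ge n^2$ and $\la$ large we have $D(r)\ge2-\alpha$, $D'(r)\sqrt r\,|p|\le2$ and $D'(r)J\le2$. By \eqref{eq:dec}, the maximum of $\la(\hat Y(s)-\hat Y(t))$ over $|s-t|\ge n$ has conditional mean at most $F_0-\la^2/2+2\alpha\la^2$. Now $F_0\preceq(1-\ep)\la^2/2$ by ({\bf H}1), and $\Var Z\le2$. So for small $\alpha$, and $g$ outside an exponentially small set, the Borell--TIS inequality bounds the conditional probability of (e) by $e^{-c\la^2}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Choose $q_0\le1/2$ with $D^*(q_0)\ge2-\ep/2$. If the given $q$ is less than $q_0$, replace it by $0$. In either case $\E F_q\ge\frac{\la^2}4(D^*(q)+\ep/2)$ and $q\in\{0\}\cup[q_0,1)$. By Proposition \ref{prop:conc}(ii) there is a constant $\theta\in(0,\ep/16]$ such that
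\begin{equation}\label{eq:low}
\log\E e^{-\theta\tilde F_q}\le-\frac{\theta\la^2}4\Big(D^*(q)+\frac\ep4\Big)+C .
\end{equation}
Apply Lemma \ref{lem:guerra} to $X$, with $\psi=-V$, $q'=0$, $\la_0=\la$ and $\la_1=(1+\theta)\la$. Put $\delta=\theta(1-q)$ and $B=\sqrt q\,\xi$. We get
\[
\log\E e^{\la M}\le\frac{\la^2}2+\frac{\theta\la^2}4D^*(q)+\log\E_\xi\Big(\E_{\xi'}e^{(1+\theta)f^\delta(B+\sqrt{1-q}\,\xi')}\Big)^{1/(1+\theta)},
\]
where $f^\delta(x)=\max_s\{\ip x{\la s}-\frac{1+\delta}2|\la s|^2-\la V(s)\}$.

In the inner integral substitute $x=g+\delta\tau(g)$. Then $f^\delta(x)=f(g)+\frac\delta2|\tau|^2$, and
\[
(1+\theta)f^\delta(x)-\frac{|x-B|^2}{2(1-q)}=f(g)-\frac{|g-B|^2}{2(1-q)}+\theta\Big[\ip B\tau-\frac q2|\tau|^2-\la V(t)\Big].
\]
The last bracket equals $f_q(B)-H_q$ when $B_q=B$. The Jacobian $\det(I+\delta\Pi)$ is at most $e^{\delta J}$. So the inner expectation is at most
\[
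e^{(1+\theta)f_q(B)}\,\E[e^{-\theta\tilde F_q}\,|\,B_q=B].
\]
The law of $B$ tilted by $e^{f_q}/W$ is that of $B_q$. Hence Jensen's inequality and \eqref{eq:low} give
\[
\log\E e^{\la M}\le\La+\frac{\theta\la^2}4D^*(q)+\frac1{1+\theta}\log\E e^{-\theta\tilde F_q}\le\La-\frac{\theta\ep\la^2}{64}+C .
\]
The theorem follows from $\P\{M\ge u\}\le e^{-\la u}\E e^{\la M}$ and \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:valid}]
Suppose that $\Gamma(0)\le2-c$ and that $d/\la^2$ is sufficiently small. Then ({\bf H}1) and ({\bf H}2) hold with some margin $\ep'>0$. Indeed, for $q\le q_0$ with $q_0$ small, use $\Gamma(q)\le\Gamma(0)$ and the continuity of $D^*$. For $q\ge q_0$, \eqref{eq:poinc} and \eqref{eq:D} give
\[
\Gamma(q)\le\frac{d(1-q)^2}{q_0\la^2}\le\frac12D^*(q).
\]
Recall that $\la^2\Gamma(0)/4=\log W-\E h$. When $V=0$, the integral defining $W$ is subadditive under unions of domains.

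(a) Sudakov's minoration gives $\log\mathcal N\le C(\E M)^2$. On the intersection $T'$ of $T$ with a unit ball we have $D(|s-s'|^2)\ge c|s-s'|^2$, so $\E\max_{T'}\ip\xi s\le C\E M$. By Proposition \ref{prop:basic}(ii),
\[
0\le d\le\E h\le\log W(\la)\le C(\E M)^2+C\la\E M .
\]
For $\la\ge u/2$ this is an arbitrarily small fraction of $\la^2$, once the constant in (a) is large. So $u=u_\la$ for some $\la\in[u/2,u]$, and Theorem \ref{thm:valid} applies.

(b) Let $g_0$ minimize $U$, so that $U(g_0)=0$. Then $0\le\la\E V(t)\le\E U\le\E\ip{\nabla U}{g-g_0}=N$. Hence $|\E h|\le N$, and $u=u_\la$ for some $\la$ with $|\la-u|\le2N/u$. Moreover $d\le N$ and $\log W\le\log\mathcal N+\la\sqrt N$. So $\Gamma(0)\le2-c$ once $u/\sqrt N$ is large, and Theorem \ref{thm:valid} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fail}]
By \eqref{eq:size}, the assumption gives $\Gamma(0)\ge2-4c$. Since $e(q)\le\la^2/(2\ep^2)$, we have $\Gamma(q)\ge2-4c-q/\ep^2$. Take $r=2/\ep^2$ and $q=D'(r)$, so that $D^*(q)=D(r)-qr\le2-2q/\ep^2$. For $c\le q/(8\ep^2)$ we get $\Gamma(q)-D^*(q)\ge q/(2\ep^2)$, and Theorem \ref{thm:fail} applies.
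\end{proof}

\section{Examples}\label{sec:ex}

\subsection{High-dimensional cubes}
Let $T=[0,L/\sqrt N]^N$, $V=0$ and $\la=\ell\sqrt N$, and put $x=\ell L/\sqrt{2\pi}$. The coordinates of $g$ are independent, with density proportional to $\exp\{-\frac12\operatorname{dist}(\cdot,[0,\ell L])^2\}$. Thus
\[
W=(1+x)^N,\qquad d=\frac{Nx}{1+x},\qquad u_\la=\sqrt N\Big(\ell+\frac x{\ell(1+x)}\Big),\qquad\Gamma(q)=\frac2{\ell^2}\int_q^1e_1(q')\,dq' ,
\]
where $e_1$ is the estimation error for one coordinate. So $\Gamma$ does not depend on $N$. Fix $L$ and $\ell$ with $x<\ell^2(1+x)$, and let $\Gamma^*=\sup_{q<1}\Gamma(q)/D^*(q)$. By Proposition \ref{prop:basic}(iii) and the two theorems, as $N\to\infty$,
\[
\frac{\P\{\max_TX\ge u_\la\}}{\E\{\chi(A_{u_\la})\}}=
\begin{cases}1+O(e^{-cN})&\text{if }\Gamma^*<1,\\ O(e^{-cN})&\text{if }\Gamma^*>1.\end{cases}
\]
The first case occurs for all large $\ell$, by the proof of Corollary \ref{cor:valid}.

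Now let $L\ge6$. By \eqref{eq:size}, the exponential rate of the EEC is $\log(1+x)-x/(1+x)-\ell^2/2$, which is positive at $\ell=1$. So for large $N$ the largest solution $u^*$ of $\E\{\chi(A_u)\}=0.05$ equals $u_\la$ for some $\la\ge\sqrt N$. In this range $d/\la^2\le L/(L+\sqrt{2\pi})<1$. Corollary \ref{cor:fail} gives
\[
\P\Big\{\max_TX\ge u^*\Big\}\le e^{-cN}.
\]
Thus, for every covariance in our class, the EEC test of nominal size $0.05$ has exponentially small true size.

\subsection{Fields with nonconstant variance}
Let $\sigma$ be a positive continuous function on $T$ with $1/\sigma$ convex, for instance a concave or log-concave one. By \eqref{eq:var} and Corollary \ref{cor:valid}(b),
\[
\P\Big\{\max_T\sigma X\ge z\Big\}=\E\{\chi(\{\sigma X\ge z\})\}\,\big(1+O(e^{-cz^2/\sigma_T^2})\big)
\]
whenever $z^2/\sigma_T^2\ge\max\{CN,(2+\ep)\log\mathcal N\}$. For these fields, this extends the approximation of \cite{Cheng} to all convex bodies, with a bound on the relative error. No smoothness of $\sigma$ or of $\partial T$ is needed, and the constants do not depend on $\sigma$, $T$ or $N$.

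\end{document}
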